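\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\AK}{\mathcal{A}(K)}
\newcommand{\pro}{\text{\rm pro-}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{On the shape of attractors in manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an attractor for a homeomorphism of an $n$--manifold, $n\geq 3$. S\'anchez-Gabites proved that the inclusion of $K$ in its basin is a shape equivalence exactly when $K$ has polyhedral shape. We prove that it is enough for $K$ to have the shape of an $LC^{n-3}$ compactum or, equivalently, for the basin to have the homotopy type of a complex with finite $(n-2)$--skeleton. These bounds are optimal for every $n$. A similar result holds in locally compact ANRs. We then show that the Mittag--Leffler property, which suffices in dimension $3$, does not suffice in dimensions $\geq 5$, and that movability does not suffice in dimensions $\geq 8$.
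\end{abstract}

\maketitle

\section{Introduction}

Attractors are often too irregular to be studied with homotopy theory. Since the work of Hastings \cite{hastings} it has been customary to compare an attractor $K$ with its basin $\AK$ by means of shape theory. For a flow on a manifold the inclusion $i:K\subseteq\AK$ is always a shape equivalence (see also \cite{gs}). For a homeomorphism this can fail, as the dyadic solenoid shows. Sufficient conditions were given by Gobbino \cite{gobbino} and by Mor\'on and Ruiz del Portal \cite{mr}, and a characterization by S\'anchez-Gabites:

\begin{theorem}[{\cite[Theorem 3]{sg}}]\label{thm:sg}
For an attractor $K$ of a homeomorphism of a locally compact metrizable ANR, $i$ is a shape equivalence precisely when $K$ has the shape of a (possibly noncompact) polyhedron.
\end{theorem}

Polyhedral shape is a demanding hypothesis. For a finite dimensional continuum it amounts to the stability of all the homotopy pro--groups \cite{eg,ms}. It is also shown in \cite{sg} that much less is needed in low dimensions: nothing at all in a surface, and only the Mittag--Leffler property of $\pro\pi_1(K)$ in $\R^3$. The latter result rests on a theorem of Kadlof about continua in $\R^3$ and on the residual finiteness of $3$--manifold groups, and neither tool is available in higher dimensions. The other general criteria known to us concern the effect of $i$ on \v{C}ech cohomology \cite{rs,hrs,bs}.

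We show that the two low dimensional results are the first cases of a rule valid in every dimension. Specifically, we (i) weaken the hypothesis of Theorem \ref{thm:sg}, in any $n$--manifold, to stability in degrees $\leq n-3$ and the Mittag--Leffler property in degree $n-2$ (Theorem \ref{thm:main}), with an analogue for ANRs (Theorem \ref{thm:anr}); (ii) translate these conditions, degree by degree, into finiteness properties of the basin alone (Theorem \ref{thm:graded}); and (iii) prove that the range of degrees is optimal and that movability is not a substitute for these conditions (Theorem \ref{thm:sharp}).

The results are stated in Section \ref{sec:statements}, and Section \ref{sec:informal} explains the ideas involved and their sources. Theorem \ref{thm:graded} is proved in Section \ref{sec:graded}. Section \ref{sec:algebra} contains the algebraic step, from which the main theorems are deduced in Section \ref{sec:manifolds}. The examples are built in Section \ref{sec:examples}. The background results that we quote are stated in an appendix.

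\section{Statement of results}\label{sec:statements}

Throughout, $f$ is a homeomorphism of a locally compact metrizable ANR $M$. A nonempty compact set $K=fK$ is an \emph{attractor} if it has a neighbourhood each of whose compact subsets is carried into any given neighbourhood of $K$ by all sufficiently high iterates of $f$. The largest such neighbourhood is the open invariant set $\AK$. A compact set $T$ with $fT\subseteq\inte T$ is a \emph{trapping region} for the attractor $\bigcap_{j\geq0}f^jT$.

Replacing $f$ by an iterate changes neither $K$ nor $\AK$. Moreover $K$ has finitely many components. They are attractors for an iterate of $f$, and their basins are the components of $\AK$ \cite[Propositions 11 and 12]{sg}. \emph{We therefore assume that $K$ is connected}, and fix a point $*\in K$. In general our results apply to each component.

For $k\geq1$ consider the following conditions. They refer respectively to the attractor, the inclusion and the basin.
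\begin{itemize}
\item[$(S_k)$] $\pro\pi_d(K,*)$ is stable for $1\leq d<k$ and Mittag--Leffler for $d=k$.
\item[$(I_k)$] The homomorphism of shape groups $i_*:\check\pi_d(K,*)\to\pi_d(\AK,*)$ is bijective for $1\leq d<k$ and surjective for $d=k$.
\item[$(F_k)$] $\AK$ has the homotopy type of a CW complex with finite $k$--skeleton.
\end{itemize}
By a theorem of Ferry \cite{ferry}, $(S_k)$ says that $K$ has the shape of a continuum that is $LC^{k-1}$, that is, locally $(k-1)$--connected. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K$ be a connected attractor for a homeomorphism of a topological $n$--manifold, with or without boundary, where $n\geq3$. The following are equivalent:
\begin{itemize}
\item[(a)] $i:K\subseteq\AK$ is a shape equivalence;
\item[(b)] $K$ has the shape of an $LC^{n-3}$ continuum, that is, $(S_{n-2})$ holds;
\item[(c)] $(I_{n-2})$ holds;
\item[(d)] $\AK$ has the homotopy type of a complex with finite $(n-2)$--skeleton.
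\end{itemize}
\end{theorem}

In particular, every $LC^{n-3}$ attractor in an $n$--manifold has polyhedral shape. The dynamics is essential here: the Hawaiian earring made of $(n-2)$--spheres is an $LC^{n-3}$ continuum in $\R^n$ without polyhedral shape.

For $n=2$ the conditions become vacuous, in agreement with \cite[Theorem 7]{sg}. For $n=3$ the theorem extends the criterion of \cite{sg} from $\R^3$ to all $3$--manifolds, and adds that \emph{$i$ is a shape equivalence if and only if $\pi_1(\AK)$ is finitely generated}. The proof does not use geometrization.

In an arbitrary ANR the role of $n-2$ is played by the shape dimension $\sd K$.

\begin{theorem}\label{thm:anr}
Let $K$ be a connected attractor for a homeomorphism of a locally compact metrizable ANR. Then $\sd K$ is finite. For any $k\geq\max\{1,\sd K\}$ the following are equivalent:
\begin{itemize}
\item[(a)] $i$ is a shape equivalence;
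\item[(b)] $K$ has the shape of an $LC^{k-1}$ continuum;
\item[(c)] $\AK$ is homotopy dominated by a finite complex.
\end{itemize}
\end{theorem}

Both theorems use the next one, which has content even when $i$ is not a shape equivalence.

\begin{theorem}\label{thm:graded}
For every connected attractor and every $k\geq1$, the conditions $(S_k)$, $(I_k)$ and $(F_k)$ are equivalent.
\end{theorem}

The criterion can be read off from a trapping region $T$ for $K$ that is a connected ANR. Choose $x\in T$ and a path $\gamma$ in $T$ from $x$ to $fx$. Let $\Phi_d$ be the endomorphism of $\pi_d(T,x)$ given by $f|_T$ followed by the change of basepoint along $\gamma$. The following generalizes the criterion in \cite[Theorem 9]{sg}.

\begin{corollary}\label{cor:trap}
In an $n$--manifold, $n\geq3$, the inclusion $i$ is a shape equivalence if and only if there is an $N$ such that $\im\Phi_d^N=\im\Phi_d^{N+1}$ for $1\leq d\leq n-2$ and $\Phi_d$ is injective on $\im\Phi_d^N$ for $1\leq d\leq n-3$.
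\end{corollary}

The case $n=3$ suggests that stability might be dispensable altogether, so that every movable attractor would have polyhedral shape. This is true if the fundamental group of the basin is small.

\begin{corollary}\label{cor:poly}
If a connected attractor $K$ is movable and $\pi_1(\AK)$ is virtually polycyclic, then $i$ is a shape equivalence.
\end{corollary}

In general it is false, by part (c) of our last theorem. Part (a) shows that the bounds in Theorems \ref{thm:main} and \ref{thm:anr} cannot be lowered. For $n=3$ the solenoid already shows this.

\begin{theorem}\label{thm:sharp}
In each of the following cases there is a homeomorphism of $\R^n$ with a connected attractor $K$ that has the stated properties and for which $i$ is not a shape equivalence.
\begin{itemize}
\item[(a)] $n\geq4$. Both $\pro\pi_d(K,*)$ and $\pi_d(\AK,*)$ are trivial for $d\leq n-3$, and $\sd K=n-2$. In particular $K$ has the shape of an $LC^{n-4}$ continuum.
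\item[(b)] $n\geq5$, and $1\leq m\leq n-4$ is given. All the homotopy pro--groups of $K$ are Mittag--Leffler, and the first unstable one is $\pro\pi_m(K,*)$.
\item[(c)] $n\geq8$. The attractor is movable and $\pi_1(\AK)$ is the metabelian group $\langle a,t: tat^{-1}=a^2\rangle$.
\end{itemize}
\end{theorem}

Two questions are left open. We do not know whether stability in the single degree $n-3$ can be relaxed to the Mittag--Leffler property in Theorem \ref{thm:main}, nor whether movability suffices when $4\leq n\leq7$.

\section{An informal introduction to the proofs}\label{sec:informal}

The iterates $f^jU$ of a neighbourhood of $K$ shrink to $K$ in one direction and exhaust $\AK$ in the other, and any two finite stretches of this sequence of equal length look alike. We take this observation from \cite{sg}, where it is called rigidity. We use it to transfer the problem from the attractor to the basin, where Wall's finiteness theory \cite{wall1,wall2} applies.

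Suppose that the basin is a simply connected open $n$--manifold with finite $(n-2)$--skeleton. Being open, it needs no cells of dimension $n$, so only the chain group in degree $n-1$ is in question. This group is free abelian. It has finite rank, because the rational Betti numbers of the basin are bounded by those of a compact manifold that is a trapping region. Hence it is finitely generated, and the basin is homotopically finite.

For a general fundamental group the top chain module is projective over the group ring, and we replace $\mathbb{Q}$ by the algebra of affiliated operators from the theory of $L^2$--invariants \cite{lueck}. Dimensions are now real numbers, and finite dimension no longer implies finite generation. The dynamics closes this gap. It exhibits the homology of the basin as an increasing union of finitely generated modules of \emph{exactly the same} dimension, and inside a projective module such a union is constant.

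The closest precedent known to us is a theorem of Kochloukova \cite{koch}. She uses Novikov rings to pass from type $FP_{m-1}$ to type $FP_m$ for kernels of maps to $\Z$ from $m$--dimensional groups of Euler characteristic zero; see also \cite{fisher}. Corollary \ref{cor:poly} parallels a result of Ko{\l}odziejczyk on self--dominations of polyhedra (see \cite{kol}). The examples in Theorem \ref{thm:sharp}(b,c) use the mechanism behind Higman's non--Hopfian group \cite{higman}, namely gluing along a loop that is conjugate to its square.

\section{Proof of Theorem \ref{thm:graded}}\label{sec:graded}

{\bf Notation.} Write $A=\AK$. Choose a connected open neighbourhood $U$ of $K$ with compact closure in $A$. After replacing $f$ by an iterate, $f\overline U\subseteq U$. Put $U_j=f^jU$ for $j\in\Z$. Every neighbourhood of $K$ contains some $U_j$, and every compact subset of $A$ lies in some $U_j$.

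The ANR $U_0$ has the pointed homotopy type of a CW complex, and $\overline{U}_1\subseteq U_0$ is compact. Hence there are a finite connected complex $P$ and pointed maps
\begin{equation}\label{eq:P}
U_1\xrightarrow{\ u\ }P\xrightarrow{\ v\ }U_0
\end{equation}
whose composition is pointed homotopic to the inclusion.

For a fixed $d\geq1$ let $G_j=\pi_d(U_j,*)$, and for $j\leq l$ let $G_{j,l}$ be the image of $G_l$ in $G_j$. The sequence $\cdots\leftarrow G_{-1}\leftarrow G_0\leftarrow G_1\leftarrow\cdots$ has inverse limit $\check\pi_d(K,*)$ and direct limit $\pi_d(A,*)$. The next lemma is a variant of the arguments in \cite[Sections 4 and 5]{sg}.

\begin{lemma}\label{lem:rigid}
The pro--group $\pro\pi_d(K,*)$ is Mittag--Leffler if and only if $G_{j,j+N}=G_{j,j+N+1}$ for some $j\in\Z$ and $N\geq0$. In that case $i_*:\check\pi_d(K,*)\to\pi_d(A,*)$ is onto, and the following are equivalent:
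\begin{itemize}
\item[(1)] $\pro\pi_d(K,*)$ is stable;
\item[(2)] $i_*$ is injective;
\item[(3)] $G_j\to G_{j-1}$ is injective on $G_{j,j+N}$.
\end{itemize}
When they hold, an element of any $G_l$ that is trivial in $\pi_d(A,*)$ is already trivial in $G_{l-N}$.
\end{lemma}

\begin{proof}
Let $p\leq q$ and $s$ be integers. The map $f^s$, followed by a change of basepoint along a path in $U_{q+s}$, gives an isomorphism from the finite sequence $G_p\leftarrow\cdots\leftarrow G_q$ to $G_{p+s}\leftarrow\cdots\leftarrow G_{q+s}$. So the equality $G_{j,j+N}=G_{j,j+N+1}$ holds for all $j$ if it holds for one. For $l\geq j+N$, taking images of $G_{l-N,l}=G_{l-N,l+1}$ in $G_j$ then gives $G_{j,l}=G_{j,l+1}$. This is the Mittag--Leffler property. The converse is clear.

Put $E_j=G_{j,j+N}$. The maps $E_j\to E_{j-1}$ are onto, and $(E_j)$ has the same direct and inverse limits as $(G_j)$. Thus the inverse limit maps onto each $E_j$, and $i_*$ is onto. By the isomorphisms above, either all the maps $E_j\to E_{j-1}$ are injective or none is. Conditions (1)--(3) all hold in the first case and all fail in the second. In the first case $E_{l-N}$ injects into $\pi_d(A,*)$, which gives the last assertion.
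\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
We argue by induction on $k$. Lemma \ref{lem:rigid} gives $(S_k)\Rightarrow(I_k)$.
\medskip

$(I_k)\Rightarrow(F_k)$. If $k\geq2$ then $(I_{k-1})$ holds, and so does $(S_{k-1})$ by induction. Hence for $1\leq d<k$ the pro--group in degree $d$ is Mittag--Leffler and $i_*$ is injective. By Lemma \ref{lem:rigid} there is an $N$ such that, for these $d$ and all $j$, the kernel of $\pi_d(U_j,*)\to\pi_d(A,*)$ dies in $U_{j-N}$. Also, $(I_k)$ implies that $\pi_d(U_j,*)\to\pi_d(A,*)$ is onto for $d\leq k$ and all $j$. It follows that
\[
\pi_d(A,U_j,*)\longrightarrow\pi_d(A,U_{j-N},*)
\]
is trivial for $1\leq d\leq k$. Indeed, an element of the image has trivial boundary, so it comes from $\pi_d(A,*)$ and hence from $\pi_d(U_{j-N},*)$.

Let $b:X\to A$ be a homotopy equivalence from a CW complex. Suppose $b(X^{(d-1)})\subseteq U_j$ with $1\leq d\leq k$. Since $U_j$ is path connected, the previous paragraph allows us to deform each $d$--cell into $U_{j-N}$ relative to its boundary. Starting with $b(X^{(0)})\subseteq U_{1+kN}$, we thus arrange that $b(X^{(k)})\subseteq U_1$.

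Let $s:X^{(k)}\to P$ be a cellular approximation to $ub|_{X^{(k)}}$. After one more homotopy, $b|_{X^{(k)}}=vs$. Then $b$ factors through the complex $P\cup_sX$, which therefore dominates $A$. This complex has finite $k$--skeleton, so $(F_k)$ follows from Wall's theorem (W1) in the appendix.
\medskip

$(F_k)\Rightarrow(S_k)$. Let $b:X\to A$ be a homotopy equivalence with $L=X^{(k)}$ finite. Composing with an iterate of $f$, we may assume that $b(L)\subseteq U_2$. After a homotopy that keeps $b(L)$ in $U_2$, a vertex of $X$ is mapped to $*$. Choose a pointed cellular map $c:P\to X$ and a pointed homotopy $bc\simeq v$ in $A$. By compactness this homotopy takes place in some $U_j$ with $j\leq0$.

For $d\leq k$, every element of $\pi_d(P)$ is represented in $P^{(k)}$, and $c(P^{(k)})\subseteq L$. By \eqref{eq:P} we obtain inclusions of subgroups of $G_j$:
\[
G_{j,1}\subseteq b_*\pi_d(L)\subseteq G_{j,2}\subseteq G_{j,1}.
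\]
So $\pro\pi_d(K,*)$ is Mittag--Leffler by Lemma \ref{lem:rigid}. If $d<k$ then $\pi_d(L)\to\pi_d(A,*)$ is injective. Hence $G_{j,1}=b_*\pi_d(L)$ injects into $\pi_d(A,*)$, and a fortiori into $G_{j-1}$. The same lemma now gives stability.
\end{proof}

We also need a counterpart of Theorem \ref{thm:graded} that involves all degrees at once.

\begin{proposition}\label{prop:fd}
The inclusion $i$ is a shape equivalence if and only if $A$ is finitely dominated.
\end{proposition}

\begin{proof}
A shape inverse of $i$ is given by maps $r_j:A\to U_j$, $j\geq0$, such that $r_{j+1}\simeq r_j$ in $U_j$, $r_j\simeq{\rm id}_A$ in $A$, and $r_j|_K$ is homotopic to the inclusion in $U_j$. If such maps exist, then ${\rm id}_A\simeq vur_1$ and $P$ dominates $A$.

Conversely, let $A$ be finitely dominated. Then ${\rm id}_A$ is homotopic to a map $h$ with relatively compact image. Conjugating by an iterate of $f$, we may assume $h(A)\subseteq U_0$. The restriction of the homotopy to $\overline U_0$ takes place in some $U_{-N}$ with $N\geq0$. Put $h_j=f^jhf^{-j}:A\to U_j$. Then $h_j\simeq{\rm id}_A$ in $A$, and $h_j|_{U_j}$ is homotopic to the inclusion in $U_{j-N}$. Consequently
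\[
h_j\simeq h_jh_{j+1}\simeq h_{j+1}\quad\text{in }U_{j-N},
\]
and the maps $r_j=h_{j+N}$ define a shape inverse of $i$.
\end{proof}

\begin{remark}\label{rem:trap}
In the notation preceding Corollary \ref{cor:trap}, $\pro\pi_d(K,*)$ is Mittag--Leffler if and only if $\im\Phi_d^N=\im\Phi_d^{N+1}$ for some $N$. It is then stable if and only if $\Phi_d$ is injective on this image.
\end{remark}

\begin{proof}
The proof of Lemma \ref{lem:rigid} is valid with $f^jT$ in place of $U_j$. Fix $l$ and a path $\delta$ in $f^lT$ from $f^lx$ to $*$. For $0\leq j\leq l$, identify $\pi_d(T,x)$ with $\pi_d(f^jT,*)$ by means of $f^j$ and the path $f^j\gamma\cdots f^{l-1}\gamma\cdot\delta$. Every map in $\pi_d(T,*)\leftarrow\cdots\leftarrow\pi_d(f^lT,*)$ then becomes $\Phi_d$, and the lemma applies.
\end{proof}

\section{The algebra behind the proof of Theorem \ref{thm:main}}\label{sec:algebra}

Let $\Gamma=\pi_1(A,*)$, and let $\U\supseteq\Z\Gamma$ be the algebra of operators affiliated to the von Neumann algebra of $\Gamma$. We only use the properties (U1)--(U3) listed in the appendix. An automorphism $\theta$ of $\Gamma$ extends to $\U$. An additive map $\psi$ between $\U$--modules is \emph{$\theta$--linear} if $\psi(\lambda y)=\theta(\lambda)\psi(y)$ for all $\lambda\in\U$.

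\begin{lemma}\label{lem:algebra}
Let $Q$ be a finitely generated projective $\U$--module with a $\theta$--linear endomorphism $\psi$. Let $H$ be a $\U$--module with a $\theta$--linear bijection $\varphi:H\to H$. Suppose $\varepsilon:Q\to H$ is a linear map such that
\[
\varepsilon\psi=\varphi\varepsilon,\qquad H=\bigcup_{j\geq0}\varphi^{-j}\varepsilon Q,\qquad\ker\varepsilon\subseteq\bigcup_{j\geq0}\ker\psi^j.
\]
If $H$ is a submodule of a projective module, or if $H$ is finitely generated, then $H$ is finitely generated and projective.
\end{lemma}

\begin{proof}
The submodules $\varphi^{-j}\varepsilon Q$ are finitely generated, and they increase with $j$ because $\varphi\varepsilon Q\subseteq\varepsilon Q$.

Suppose $H$ lies in a projective module. By (U2), both $\varepsilon Q$ and $\varphi^{-1}\varepsilon Q$ are projective, and the first is a direct summand of the second. By (U3) they have the same dimension, so they are equal. Hence $H=\varepsilon Q$.

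Now suppose $H$ is finitely generated. Then $H=\varphi^{-j}\varepsilon Q$ for some $j$, and applying powers of $\varphi$ gives $H=\varepsilon Q=\varepsilon\psi Q$. Thus $Q=\psi Q+\ker\varepsilon$. As $Q$ is finitely generated, $Q=\psi Q+\ker\psi^m$ for some $m$. So $E=\psi^mQ$ satisfies $\psi E=E$.

The module $E$ is finitely generated, and projective by (U2). The map $\psi$ induces a $\theta$--linear bijection from $E/(E\cap\ker\psi)$ to $E$, so this quotient is projective and has the same dimension as $E$. Therefore $E\cap\ker\psi$ is a summand of dimension zero, and it vanishes. All powers of $\psi$ are then injective on $E$, and hence so is $\varepsilon$. Finally $\varepsilon E=\varphi^m\varepsilon Q=H$, so $H\cong E$.
\end{proof}

Let $\widetilde A$ be the universal cover of $A$. For $Y\subseteq A$ let $\widetilde Y$ be its preimage in $\widetilde A$. We write $H_d(Y;\U)$ for the homology of $\U\otimes_{\Z\Gamma}S_*(\widetilde Y)$, where $S_*$ denotes singular chains.

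\begin{proposition}\label{prop:homology}
If $H=H_d(A;\U)$ is a submodule of a projective module, or is finitely generated, then it is finitely generated and projective.
\end{proposition}

\begin{proof}
Put $V_j=H_d(U_j;\U)$. Then $H$ is the direct limit of the $V_j$ as $j\to-\infty$. A lift $\tilde f$ of $f|_A$ satisfies $\tilde fg=\theta(g)\tilde f$ for all $g\in\Gamma$, where $\theta$ is an automorphism of $\Gamma$. The formula $\lambda\otimes\sigma\mapsto\theta(\lambda)\otimes\tilde f\sigma$ induces $\theta$--linear bijections $V_j\to V_{j+1}$ and $H\to H$. We denote all of them by $\varphi$. They commute with the maps induced by inclusions.

Let $\widetilde P$ be the pullback of $\widetilde A$ under the map $v$ in \eqref{eq:P}, and use it to define $Q=H_d(P;\U)$. Since $P$ is finite, $Q$ is finitely generated and projective by (U2). Lifting the homotopy between $vu$ and the inclusion, we obtain linear maps
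\[
V_1\xrightarrow{\ \alpha\ }Q\xrightarrow{\ \beta\ }V_0
\]
whose composition is induced by the inclusion. Let $\psi=\alpha\varphi\beta$, and let $\varepsilon$ be $\beta$ followed by $V_0\to H$.

We check the hypotheses of Lemma \ref{lem:algebra}. The map $\varepsilon\alpha$ is the natural map $V_1\to H$. This gives $\varepsilon\psi=\varphi\varepsilon$. It also shows that $\varphi^{-j}\varepsilon Q$ contains the image of $V_{1-j}$, so these submodules exhaust $H$. Lastly, $\psi^{j+1}$ is the composition
\[
Q\xrightarrow{\ \beta\ }V_0\longrightarrow V_{-j}\xrightarrow{\ \varphi^{j+1}\ }V_1\xrightarrow{\ \alpha\ }Q.
\]
If $\varepsilon y=0$ then $\beta y$ vanishes in some $V_{-j}$, and so $\psi^{j+1}y=0$.
\end{proof}

\begin{theorem}\label{thm:algebra}
Let $k\geq1$. Assume that
\begin{itemize}
\item[(a)] $(F_k)$ holds;
\item[(b)] $H^d(A;B)=0$ for all $d\geq k+2$ and all $\Z\Gamma$--modules $B$;
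\item[(c)] $\Gamma$ is finitely presented, which follows from {\rm(a)} if $k\geq2$.
\end{itemize}
Then $A$ is finitely dominated.
\end{theorem}

\begin{proof}
Let $X\simeq A$ be a complex with finite $k$--skeleton, and let $C_*$ be the cellular chain complex of its universal cover. For $d\geq k+2$ the projection $C_d\to C_d/\partial C_{d+1}$ is a cocycle, hence a coboundary by (b). This means that $\partial:C_d/\partial C_{d+1}\to C_{d-1}$ is split injective. Thus $H_d(C_*)=0$ for $d\geq k+2$, and $\Pi=C_{k+1}/\partial C_{k+2}$ is projective. It follows that $C_*$ is chain homotopy equivalent to
\begin{equation}\label{eq:complex}
0\longrightarrow\Pi\longrightarrow C_k\longrightarrow\cdots\longrightarrow C_0\longrightarrow0,
\end{equation}
where $C_0,\ldots,C_k$ are free of finite rank. By (c) and (W2) it suffices to prove that $\Pi$ is finitely generated.

Tensoring \eqref{eq:complex} with $\U$ gives an exact sequence
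\[
0\longrightarrow H_{k+1}(A;\U)\longrightarrow\U\otimes\Pi\xrightarrow{\ \partial\ }Z_k\longrightarrow H_k(A;\U)\longrightarrow0,
\]
where $Z_k=\ker(\U\otimes C_k\to\U\otimes C_{k-1})$ is finitely generated by (U2). We apply Proposition \ref{prop:homology} at both ends. The module $H_k(A;\U)$ is finitely generated, hence projective. So $\im\partial$ is a summand of $Z_k$, and is finitely generated. The module $H_{k+1}(A;\U)$ lies in the projective module $\U\otimes\Pi$, so it is finitely generated too. Therefore $\U\otimes\Pi$ is finitely generated.

Write $\Pi$ as a summand of a free module $\bigoplus_J\Z\Gamma$. The finitely generated submodule $\U\otimes\Pi$ of $\bigoplus_J\U$ involves only a finite set $J_0$ of coordinates. Since $\Z\Gamma\subseteq\U$, the same is true of $\Pi$. So $\Pi$ is a summand of $\bigoplus_{J_0}\Z\Gamma$, and is finitely generated.
\end{proof}

\section{Attractors in manifolds and ANRs}\label{sec:manifolds}

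\begin{proof}[Proof of Theorem \ref{thm:main}]
Conditions (b), (c) and (d) are equivalent by Theorem \ref{thm:graded}. Proposition \ref{prop:fd} and (W1) show that (a) implies (d).

Assume (d). If $A$ is compact then it is attracted by $K$ and invariant, so $A=K$ and (a) is trivial. Otherwise $A$ is homotopy equivalent to its manifold interior $A'$, which is a connected noncompact $n$--manifold without boundary. Poincar\'e duality identifies $H^d(A';B)$ with locally finite homology in degree $n-d$, with coefficients in $B$ twisted by the orientation. This vanishes for $d>n$. It also vanishes for $d=n$, because locally finite $0$--chains can be pushed to infinity along proper rays. So hypothesis (b) of Theorem \ref{thm:algebra} holds with $k=n-2$.

Hypothesis (c) is automatic when $n\geq4$. When $n=3$ it follows from Scott's theorem that finitely generated fundamental groups of $3$--manifolds are finitely presented \cite{scott}. Thus $A$ is finitely dominated, and Proposition \ref{prop:fd} gives (a).
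\end{proof}

Corollary \ref{cor:trap} follows at once from Theorem \ref{thm:main} and Remark \ref{rem:trap}.

\begin{proof}[Proof of Theorem \ref{thm:anr}]
Conjugating \eqref{eq:P} by $f^j$ shows that each inclusion $U_{j+1}\subseteq U_j$ factors through $P$ up to homotopy. Hence $\sd K\leq\dim P$. The equivalence of (a) and (c) is Proposition \ref{prop:fd}. By Ferry's theorem and Theorem \ref{thm:graded}, (b) is equivalent to $(F_k)$, which follows from (c) by (W1).

Assume $(F_k)$. Since $\sd K\leq k$, some inclusion $U_N\subseteq U_0$ with $N\geq1$ factors up to homotopy through a connected complex $P'$ of dimension $\leq k$. So do all its translates. Now $A$ is homotopy equivalent to the mapping telescope of $U_0\subseteq U_{-N}\subseteq U_{-2N}\subseteq\cdots$, and hence to a telescope of copies of $P'$. The latter has dimension $\leq k+1$, which gives hypothesis (b) of Theorem \ref{thm:algebra}.

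It remains to check hypothesis (c) when $k=1$. In that case $\Gamma$ is a finitely generated direct limit of a sequence of free groups. Lift a finite generating set to one of them. In the subsequent terms the lifts generate free groups of finite rank, each mapping onto the next, with direct limit $\Gamma$. Their ranks are eventually constant, and from then on the maps are isomorphisms because free groups of finite rank are Hopfian. So $\Gamma$ is free of finite rank. Theorem \ref{thm:algebra} now shows that $A$ is finitely dominated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
By movability some $U_l$ can be deformed into $U_{l+1}$ within $A$. Lifting the deformation shows that $H_d(\widetilde U_l;\Z)$ and $H_d(\widetilde U_{l+1};\Z)$ have the same image in $H_d(\widetilde A;\Z)$. Applying powers of $\tilde f$, this holds for every $l\in\Z$. So all these images equal $H_d(\widetilde A;\Z)$, which by \eqref{eq:P} is a quotient of $H_d(\widetilde P;\Z)$.

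A virtually polycyclic group is finitely presented and has a Noetherian integral group ring. Hence every $H_d(\widetilde A;\Z)$ is a finitely generated $\Z\Gamma$--module. By (W3), $(F_k)$ holds for all $k$, and Theorems \ref{thm:graded} and \ref{thm:anr} apply.
\end{proof}

\section{Attractors in $\R^n$: proof of Theorem \ref{thm:sharp}}\label{sec:examples}

\subsection{Part (a)}
Let $V\subseteq S^n$ be a standard closed tubular neighbourhood of a great circle. Let $V'\subseteq\inte V$ be a closed tubular neighbourhood of a smooth simple closed curve that runs twice around $V$. Smooth circles in $S^n$ are unknotted for $n\geq4$, so there is a diffeomorphism $f$ of $S^n$ with $fV'=V$. Composing with a diffeomorphism supported in $\inte V$, we may assume that $f$ fixes a point of $\inte V'$. Remove this point to obtain $\R^n$.

The set $T=S^n\setminus\inte V'$ is a trapping region, and $fT=S^n\setminus\inte V\cong S^{n-2}\times D^2$. By Alexander duality, the inclusion $fT\subseteq T$ induces multiplication by $\pm2$ on $H_{n-2}$. All the sets $f^jT$ are $(n-3)$--connected, which gives the vanishing statements. Furthermore $\check H^{n-2}(K;\Z)\cong\Z[1/2]\cong H_{n-2}(A;\Z)$. Hence $\sd K=n-2$ and $A$ is not finitely dominated, so $i$ is not a shape equivalence. \qed

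\subsection{A construction for parts (b) and (c)}
Let $n\geq5$ and $G=\langle a,t:tat^{-1}=a^2\rangle$. The presentation complex $Y$ of $G$ is the mapping torus of the doubling map of the circle. It is aspherical, and $a$ has infinite order. Embed $Y$ in $\R^n$ and let $W$ be a smooth regular neighbourhood of it. The codimension is at least $3$, so $\partial W$ is connected and $\pi_1(\partial W)\cong G$. Fix an exterior collar $\partial W\times[0,1]$. Represent $a$ by a smooth circle in $\partial W$, with tubular neighbourhood $V\times D^{n-4}$, where now $V=S^1\times D^2$.

Suppose a connected compact polyhedron in $\R^{n-3}$ is given. Place it in the interior of $D^{n-4}\times[0,1]$, take a smooth regular neighbourhood, and join this to $D^{n-4}\times\{0\}$ by a solid tube. We obtain a compact $(n-3)$--manifold $Z$ with corners. It has the homotopy type of the polyhedron and meets the boundary of $D^{n-4}\times[0,1]$ in a disk $\Delta\subseteq\inte D^{n-4}\times\{0\}$. Regarding $V\times Z$ as a subset of the collar, put
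\[
T=W\cup(V\times Z),\qquad T'=W\cup(cV\times Z)\subseteq T.
\]
Here $c:V\to\inte V$ is a smooth orientation preserving embedding with winding number $2$.
\medskip

{\it Claim.} For a suitable $c$ there is a homeomorphism $g$ of $\R^n$ with $gT=T'$.

{\it Proof of claim.} The cores of $V$ and $cV$ represent the conjugate elements $a$ and $a^2$. So they are homotopic in $\partial W$, and isotopic because $\dim\partial W\geq4$. By the uniqueness of tubular neighbourhoods, the inclusion of $V\times D^{n-4}$ and the embedding $c\times{\rm id}$ differ, up to ambient isotopy, by an element of $\pi_1SO(n-2)$. The map $\pi_1SO(2)\to\pi_1SO(n-2)$ is onto, so this element can be cancelled by composing $c$ with a twist of $V$. Then $c\times{\rm id}$ extends to a diffeomorphism of $\partial W$ isotopic to the identity. Apply it on each level of the collar, and use the isotopy on both sides of the collar to extend it to $\R^n$. $_\blacksquare$
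\medskip

The boundary of $T$ is bicollared. Let $f$ be $g$ followed by a homeomorphism that pushes $T$ into its interior along a bicollar. Then $T$ is a trapping region for $f$, and we let $K$ be its attractor. Up to homotopy, $f|_T$ is the homeomorphism $g:T\to T'$ followed by the inclusion $e:T'\to T$.

Collapse $W$ to $Y$, and the disks $D^2$ and $\Delta$ to points. This identifies $e$, up to homotopy equivalence, with the map
\begin{equation}\label{eq:fold}
Y\cup_{a^2}(S^1\times Z)\longrightarrow Y\cup_a(S^1\times Z)
\end{equation}
that is the identity on $Y$ and sends $(w,z)$ to $(w^2,z)$. In both spaces the gluing is along $S^1\times\{z_0\}$, where $z_0$ is the basepoint.

Both spaces retract onto $Y$. Pull back the universal cover of $Y$, which is contractible. The lift of \eqref{eq:fold} is equivalent to the map
\begin{equation}\label{eq:wedge}
\bigvee_{G/\langle a^2\rangle}Z\longrightarrow\bigvee_{G/\langle a\rangle}Z
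\end{equation}
that folds the summands together in pairs. This map has a section, so $e$ is surjective on all homotopy groups. Thus every $\Phi_d$ is onto. By Remark \ref{rem:trap}, each $\pro\pi_d(K,*)$ is Mittag--Leffler, and it is stable exactly when \eqref{eq:wedge} is injective on $\pi_d$.

\subsection{Part (b)}
Take $Z\simeq S^m$, which is possible because $m\leq n-4$. The map \eqref{eq:wedge} is injective on $\pi_d$ for $d<m$, but not for $d=m$. So $\pro\pi_m(K,*)$ is the first unstable pro--group, and $i$ is not a shape equivalence by Theorem \ref{thm:main}. \qed

\subsection{Part (c)}
Take $Z\simeq S^2\cup_3e^3$. This is possible for $n\geq8$. Indeed, the mapping cylinder of the triple cover of the circle embeds in $\R^3$, coning off its free boundary gives $S^1\cup_3e^2\subseteq\R^4$, and the suspension of this lies in $\R^5$. The map \eqref{eq:wedge} is not injective on $\pi_2$, so $i$ is not a shape equivalence. Since $Z$ is simply connected, $\Phi_1$ is an automorphism and $\pi_1(A)\cong G$.

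We now prove that $K$ is movable. As $Z$ is equivalent to a suspension, the set $[Z,Z\vee Z]$ of pointed homotopy classes is a group, and there is an exact sequence of groups
\[
\pi_3(Z\vee Z)\longrightarrow[Z,Z\vee Z]\longrightarrow\pi_2(Z\vee Z)=(\Z/3)^2.
\]
The outer terms are finite $3$--groups by Serre's theorem, because $Z\vee Z$ is simply connected and its reduced homology is a finite $3$--group. The fibre over $(1,1)$ contains the pinch map, so its cardinality is odd. The interchange $\tau$ of the two summands acts on this fibre as an involution, and must have a fixed point. We obtain a pointed map $\sigma:Z\to Z\vee Z$ with $\tau\sigma\simeq\sigma$. Its composition with the fold map is multiplication by $2$ on $H_2(Z)=\Z/3$, and hence is a homotopy equivalence.

The source of \eqref{eq:fold} is obtained by gluing the mapping torus of $\tau$ to $Y$ along the loop $a$, and in this description \eqref{eq:fold} is the fibrewise fold map. The pointed homotopy $\tau\sigma\simeq\sigma$ extends $\sigma$ to a fibre preserving map from $S^1\times Z$ to this mapping torus, equal to the identity on the circle of basepoints. Together with ${\rm id}_Y$ it defines, up to homotopy, a map $s:T\to T'$. The composition $es$ is the identity on $Y$ and a fibrewise homotopy equivalence on $S^1\times Z$. So it is a homotopy equivalence.

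Therefore $f|_T$ has a right homotopy inverse $r$, and ${\rm id}_T\simeq f^jr^j$ for all $j\geq0$. Thus $T$ can be deformed within itself into every $f^jT$. By conjugation the same is true of each neighbourhood $f^lT$, and $K$ is movable. \qed

\section{Appendix: some background}

{\it\underline{Shape theory}}. Our reference is \cite{ms}. An inverse sequence of groups is \emph{Mittag--Leffler} if, in each term, the images of the later terms are eventually constant. It is \emph{stable} if it is pro--isomorphic to a group. Equivalently, it is Mittag--Leffler and the maps between the eventual images are isomorphisms from some index on.

A compactum $K$ in an ANR has $\sd K\leq k$ if every neighbourhood $U$ of $K$ contains a neighbourhood whose inclusion in $U$ factors up to homotopy through a complex of dimension $\leq k$. It is \emph{movable} if every neighbourhood $U$ contains one that can be deformed within $U$ into any neighbourhood of $K$.

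Ferry's theorem \cite{ferry} states that a continuum has the shape of an $LC^m$ continuum, $m\geq0$, if and only if its homotopy pro--groups are stable in degrees $\leq m$ and Mittag--Leffler in degree $m+1$. The case $m=0$ is due to Krasinkiewicz.
\medskip

{\it\underline{Finiteness conditions}}. Let $X$ be a connected space with the homotopy type of a CW complex, with fundamental group $\Gamma$ and universal cover $\widetilde X$. Wall \cite{wall1,wall2} proved the following.
\begin{itemize}
\item[(W1)] If $X$ is dominated by a complex with finite $k$--skeleton, it is homotopy equivalent to such a complex.
\item[(W2)] If $\Gamma$ is finitely presented and the chain complex of $\widetilde X$ is chain homotopy equivalent to a bounded complex of finitely generated projective $\Z\Gamma$--modules, then $X$ is finitely dominated.
\item[(W3)] If $\Gamma$ is finitely presented, $\Z\Gamma$ is Noetherian and each $H_d(\widetilde X;\Z)$ is a finitely generated $\Z\Gamma$--module, then for every $k$ the space $X$ is homotopy equivalent to a complex with finite $k$--skeleton.
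\end{itemize}
\medskip

{\it\underline{Affiliated operators}}. The algebra $\U$ associated with a group $\Gamma$ has the following properties \cite[Chapter 8]{lueck}.
\begin{itemize}
\item[(U1)] It contains $\Z\Gamma$, and every automorphism $\theta$ of $\Gamma$ extends to it. The extension is conjugation by the unitary operator that $\theta$ induces on $\ell^2\Gamma$.
\item[(U2)] It is von Neumann regular, so every finitely generated submodule of a projective module is a direct summand. In particular, maps between finitely generated projective modules have finitely generated projective kernels, images and cokernels.
\item[(U3)] Every finitely generated projective module has a dimension in $[0,\infty)$. The dimension is additive under direct sums and vanishes only for the zero module. It is preserved by $\theta$--linear bijections, because it is defined by the von Neumann trace and $\theta$ preserves that trace.
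\end{itemize}

\end{document}
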